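\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{{\mathbb Z}}

\title{Operator solutions of random linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $Ax=b$ be a system of $m$ random equations over $\Z_q$ in $n$
variables, with $k$ variables in each equation. An operator solution
replaces the variables by unitaries, which have to commute only when
they share an equation. Such a solution exists exactly when the
associated nonlocal game has a perfect commuting-operator strategy.
Slofstra and Zhang constructed operator solutions for systems without
short cycles, and asked for an analogue of the small cancellation
condition $C(6)$, which needs no hypothesis on cycles. We prove such an
analogue, with $12$ in place of $6$. We use it to show that operator
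solutions of a random system disappear at $m=n^{2-\Theta(1/k)}$ for
large fixed $k$, although ordinary solutions disappear at $m=\Theta(n)$.
For $k$ a small constant times $\ln n$, the threshold has order exactly
$n^2/k^2$. Our lower bound also holds for random $k$-SAT.
\end{abstract}

\section{Introduction}
Fix an integer $q\geq 2$ and put $\omega=e^{2\pi \sqrt{-1}/q}$. Let $Ax=b$ be
a system of $m$ equations over $\Z_q$ whose variables are indexed by
$[n]$. We always assume that the non-zero entries of $A$ are units of
$\Z_q$. The {\em support} of equation $i$ is
$R_i:=\{x\in [n]\colon A_{ix}\neq 0\}$. Two variables are {\em adjacent}
if they are equal or lie in a common support. An {\em operator solution}
is a family of unitaries $X_1,\ldots,X_n$ on a non-zero Hilbert space
such that $X_x^q=I$ for all $x$, the unitaries of adjacent variables
commute, and
$$\prod_{x\in R_i}X_x^{A_{ix}}=\omega^{b_i}I \qquad (1\leq i\leq m).$$
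Ordinary solutions are the operator solutions of dimension one. How many
random equations are needed to destroy all the others?

The first inconsistent systems with operator solutions were found by
Mermin \cite{mermin} and Peres \cite{peres}. Cleve and Mittal \cite{cm}
attached a two-player game to a linear system. Cleve, Liu, and Slofstra
\cite{cls} showed that this game has a perfect commuting-operator
strategy if and only if the system has an operator solution, and
Slofstra \cite{slofstra} proved that this property is undecidable.
Arkhipov \cite{arkhipov} characterized it by planarity when $q=2$ and
every variable occurs twice. Atserias, Kolaitis, and Severini \cite{aks}
studied operator solutions of general Boolean constraints. On the random
side, ordinary solutions disappear at a linear number of constraints,
both for $k$-XOR \cite{ps} and for $k$-SAT \cite{dss}. Bene Watts,
Harrow, Kanwar, and Natarajan \cite{whkn} proved that in a related
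model, that of random $k$-player XOR games, the threshold remains linear
when entanglement is allowed.

The work closest to ours is by Slofstra and Zhang \cite{sz}. They proved
that $Ax=b$ has an operator solution for every $b$ if all supports have
size at least $d$ and the hypergraph of supports has no Berge cycle of
length less than $g$, where $(d,g)$ is $(4,4)$ or $(3,6)$. These
hypotheses correspond to the small cancellation conditions
$C(4)$--$T(4)$ and $C(3)$--$T(6)$. They left open whether the third
classical condition, $C(6)$, has an analogue for linear systems. That
condition restricts only the overlaps of each relation and permits short
cycles. The difference matters for random systems, which contain cycles
of length two as soon as $m/n\to\infty$.

In a {\em random system} the supports $R_1,\ldots,R_m$ are independent
uniform $k$-subsets of $[n]$, the non-zero coefficients are arbitrary
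units, and $b$ is uniform in $\Z_q^m$ and independent of $A$. For $q=2$
this is random $k$-XOR. An event holds {\em with high probability} if
its probability tends to $1$ as $n\to\infty$. Our first result says that
operator solutions survive until $m$ is almost quadratic.

\begin{theorem}\label{thm:1}
Consider a random system with $k=k(n)\leq \frac16\ln n$.
\begin{itemize}
\item[(a)] If $k\geq 14$ and $m\leq \dfrac{n^{2-13/k}}{44k^2}$, then with
high probability $Ax=b$ has an operator solution for every $b\in\Z_q^m$.
\item[(b)] If $k\geq 3$ and $m\geq \dfrac{400\,n^{2-1/(k-1)}}{k^2}$, then
with high probability $Ax=b$ has no operator solution.
\end{itemize}
\end{theorem}

Thus the threshold is $n^{2-\Theta(1/k)}$ for large fixed $k$. When
$c\ln n\leq k\leq \frac16\ln n$ for a constant $c>0$, the two bounds
agree up to a constant factor, and the threshold is $\Theta(n^2/k^2)$.

Part (a) comes from a deterministic criterion. A {\em piece} of $R_i$ is
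a set of the form
$$\{x\in R_i\colon x \mbox{ is adjacent to } z\},
\qquad\mbox{where } z\notin R_i.$$

\begin{theorem}\label{thm:2}
Suppose that $R_i\not\subseteq R_j$ for all $i\neq j$, and that no $R_i$
is a union of fewer than $12$ of its pieces. Then $Ax=b$ has an operator
solution for every $b\in\Z_q^m$.
\end{theorem}

Theorem \ref{thm:2} has no hypothesis on cycles. It is a condition of
the kind that Slofstra and Zhang asked for, with $12$ in place of $6$.

Theorem \ref{thm:1} also applies to satisfiability. A random $k$-CNF
formula has the supports described above and independent uniform signs.
Following \cite{aks}, an {\em operator assignment} gives each variable a
self-adjoint unitary $X$ and its negation the unitary $-X$. It {\em
satisfies} a clause if the unitaries $L_1,\ldots,L_k$ of its literals
commute and $\prod_{j}(I+L_j)=0$.

\begin{corollary}\label{cor:1}
Let $14\leq k\leq\frac16\ln n$. With high probability, a random $k$-CNF
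formula with $m$ clauses has a satisfying operator assignment if
$m\leq n^{2-13/k}/(44k^2)$, and has none if $m\geq 3n^2\ln n/k^2$.
\end{corollary}

We do not determine the exact exponent of the threshold for any fixed
$k$, nor the best constant in Theorem \ref{thm:2}. Our solutions may be
infinite-dimensional, and we do not know whether finite-dimensional ones
exist in the same range.

Several ideas in the proof come from earlier work. Our drawings are a
variant of the pictures in \cite{slofstra,sz}. Our pieces are modeled on
the wall-pieces of Wise's cubical small cancellation theory
\cite{wise,jank}. We use no theorem of that theory, because our
relations have finite order in the ambient graph product. The plane
graph in Section 4 is a sequential version of the motorcycle graph of
Eppstein and Erickson \cite{ee}. Truncated edges were also used by
Cheong, Har-Peled, Kim, and Kim \cite{chkk} to bound the size of
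fan-crossing free graphs.

Section 2 deduces Theorem \ref{thm:1} and Corollary \ref{cor:1} from
Theorem \ref{thm:2}. Section 3 turns a system without operator solutions
into a drawing on the sphere and studies minimal drawings. Section 4
completes the proof of Theorem \ref{thm:2} by Euler's formula.

\section{Pieces and commutation in random systems}
Throughout this section $n$ is large and $k\leq\frac16\ln n$. We begin
with the probability that a support is covered by few pieces.

\begin{lemma}\label{l:cover}
Let $\rho=mk^2/n^2$. The probability that some $R_i$ is a union of at
most $11$ pieces is at most $mn^{11}\,11^k(\rho+k^2/n)^k$.
\end{lemma}

\noindent
{\bf Proof:} Fix $i$ and condition on $R_i$. A covering by pieces gives
variables $z_1,\ldots,z_{11}\notin R_i$, not necessarily distinct, and a
map $\phi\colon R_i\to[11]$ such that each $x\in R_i$ shares an equation
with $z_{\phi(x)}$. There are at most $n^{11}11^k$ choices of these data.

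Fix one choice. For each $x\in R_i$, select an equation containing $x$
and $z_{\phi(x)}$; it is not equation $i$. Group the variables that have
the same selected equation. This gives a partition $\pi$ of $R_i$. The
equation of a part $B$ contains the $|B|+1$ variables
$B\cup\{z_{\phi(\min B)}\}$, and a given equation does so with
probability at most $(k/n)^{|B|+1}$. Different parts use different
equations, whose supports are independent. So the probability for our
fixed choice is at most
$$\sum_\pi\prod_{B\in\pi}m\left(\frac kn\right)^{|B|+1}
=\sum_\pi\rho^{|\pi|}\left(\frac kn\right)^{k-|\pi|}
\leq\left(\rho+\frac{k^2}{n}\right)^k.$$
For the last inequality, build $\pi$ one element at a time. Each element
either opens a part, with weight $\rho$, or joins one of at most $k$
parts, with weight $k/n$. A union bound over $i$ and the data gives the
lemma. \hfill $\square$

\medskip
The next lemma shows that commutation spreads through a denser system.
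We use the Chernoff bound in the following form: a binomial variable
with mean $\mu$ is less than $\mu/2$ with probability at most
$e^{-\mu/8}$.

\begin{lemma}\label{l:commute}
If $k\geq3$ and $m\geq 400\,n^{2-1/(k-1)}/k^2$, then with high
probability the unitaries of every operator solution commute pairwise.
\end{lemma}

\noindent
{\bf Proof:} Put $\rho=400\,n^{-1/(k-1)}$. Then $m\geq\rho n^2/k^2$.
Since $e^6>400$, we also have $400n^{-1/2}\leq\rho<1$. Divide the
equations into three groups, each of size at least $m/4$.

Fix a variable $y$. Starting from $Z=\{y\}$, we reveal the equations one
at a time and enlarge $Z$ by two rules. If a support contains $y$, we
may add it to $Z$. If a support has exactly one variable $x$ outside
$Z$, we may add $x$. Every variable in $Z$ commutes with $y$ in every
operator solution. For the second rule, this holds because
$X_x^{A_{ix}}$ commutes with $X_y$ and $A_{ix}$ is a unit. It suffices
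to show that $Z$ reaches $[n]$ with probability $1-o(1/n)$.

We use the first group to reach size $z_0:=\lceil\rho n/100\rceil$.
Suppose $|Z|<z_0$. The next support contains $y$ with probability $k/n$.
Given that it does, Markov's inequality shows that with probability at
least $1/2$ it has at least $(k-1)/2\geq k/3$ variables outside $Z$.
Compare the number of these successes with a binomial variable of mean
at least $\rho n/(8k)$. Since $\frac{\rho n}{16k}\cdot\frac k3\geq z_0$,
we reach size $z_0$ except with probability $e^{-\rho n/(64k)}$.

We use the second group to double the size repeatedly. For each
$z=2^jz_0\leq n/4$, reserve $t_z:=\lceil 4n(2n/z)^{k-2}\rceil$
equations. The group is large enough, because
$$\sum_z t_z\leq 10n\left(\frac{200}{\rho}\right)^{k-2}
=\frac{\rho n^2}{10\cdot2^k}\leq\frac m4.$$
While $z\leq|Z|<2z$, the next support has exactly one variable outside
$Z$ with probability
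$$k\,\frac{n-|Z|}{n}\prod_{j=0}^{k-2}\frac{|Z|-j}{n-1-j}
\geq\left(\frac z{2n}\right)^{k-1}.$$
As $t_z(z/2n)^{k-1}\geq2z$, the reserved equations bring $|Z|$ from at
least $z$ to at least $2z$, except with probability $e^{-z/4}$. After
the last doubling we have $|Z|>n/4$.

Now fix $x\notin Z$. A support in the third group consists of $x$ and
$k-1$ elements of $Z$ with probability at least $(k/n)8^{1-k}$. Since
$8^k\leq n^{0.35}$, the probability that none does is at most
$$\exp\left(-\frac{\rho n}{4k}\,8^{1-k}\right)\leq\exp(-n^{0.1}).$$
All these failure probabilities add up to $o(1/n)$, as required.
\hfill $\square$

\medskip\noindent
{\bf Proof of Theorem \ref{thm:1}:} In part (a), both $mk^2/n^2$ and
$k^2/n$ are at most $n^{-13/k}/44$; the second bound uses $k\geq14$.
Hence the probability in Lemma \ref{l:cover} is at most
$$mn^{11}\cdot2^{-k}n^{-13}\leq2^{-k}n^{-13/k}=o(1).$$
Two supports coincide with probability at most $m^2/\binom nk=o(1)$. So
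Theorem \ref{thm:2} applies with high probability.

In part (b), Lemma \ref{l:commute} shows that with high probability
every operator solution generates a commutative $C^*$-algebra. A
character of this algebra gives an ordinary solution. The probability
that an ordinary solution exists is at most $q^{n-m}=o(1)$.
\hfill $\square$

\medskip\noindent
{\bf Proof of Corollary \ref{cor:1}:} Replace each clause by the
equation over $\Z_2$ saying that an odd number of its literals are true.
In an operator solution we have $L_1\cdots L_k=-I$. The $L_j$ then have
no common non-zero fixed vector, so $\prod_j(I+L_j)=0$. The first claim
now follows from Theorem \ref{thm:1}(a).

If $m\geq3n^2\ln n/k^2$, the expected number of non-adjacent pairs is at
most $n^2e^{-mk(k-1)/n^2}=o(1)$. When all pairs are adjacent, a
satisfying operator assignment yields an ordinary one. The latter exists
with probability at most $2^n(1-2^{-k})^m=o(1)$. \hfill $\square$

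\medskip
For fixed $k\geq4$, including the values omitted in Theorem
\ref{thm:1}(a), the theorem of Slofstra and Zhang gives the weaker range
$m\leq n^{13/12}$ as follows. For $j\leq11$, the expected number of sets
of $j$ equations with at most $(k-1)j-1$ variables in total is
$O(m^jn^{-j-1})=o(1)$. So with high probability no connected subgraph of
the incidence graph with at most $11$ equations contains two cycles.
Choose one variable $x$ on each cycle through at most five equations,
and set $X_x=I$. Every equation loses at most one variable, and the
remaining system satisfies their hypothesis with $(d,g)=(3,6)$.

\section{Lemmas for minimal drawings}
From now on $A$ satisfies the hypotheses of Theorem \ref{thm:2}. We may
assume that every variable occurs in some equation.

A {\em drawing} consists of finitely many points of the sphere, called
{\em vertices}, and finitely many directed curves between them, called
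{\em strands}. Strands avoid the vertices except at their ends. They
have finitely many other intersections, including self-intersections,
and each is a transversal double point, called a {\em crossing}. Every
strand is labeled by a variable. Every vertex $v$ has an equation $i(v)$
and a multiplier $c(v)\in\Z_q$; we write $R(v)=R_{i(v)}$. We require:
\begin{itemize}
\item[(D1)] Strands that cross have adjacent labels.
\item[(D2)] Every strand with an end at $v$ has its label in $R(v)$. For
each $x\in R(v)$, the number of ends labeled $x$ that leave $v$, minus
the number that enter $v$, is congruent to $c(v)A_{i(v),x}$ modulo $q$.
\end{itemize}
The {\em phase} of the drawing is $\sum_vc(v)b_{i(v)}\in\Z_q$. The first
lemma is a form of van Kampen's lemma; compare \cite{slofstra,sz}.

\begin{lemma}\label{l:vk}
If $Ax=b$ has no operator solution, then some drawing has non-zero phase.
\end{lemma}

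\noindent
{\bf Proof:} Let $\Phi$ be the free group on the variables and let
$\langle J\rangle$ be cyclic of order $q$. Represent the entries of $A$
by integers in $\{0,\ldots,q-1\}$. The solution group $\Gamma$ of
\cite{cls} is the quotient of $\Phi\times\langle J\rangle$ by the
relators
$$x^q,\qquad xyx^{-1}y^{-1}\ \ (x\neq y\mbox{ adjacent}),\qquad
J^{-b_i}\prod_{x\in R_i}x^{A_{ix}}.$$
If $J$ had order $q$ in $\Gamma$, its $\omega$-eigenspace in
$\ell^2(\Gamma)$ would be non-zero and invariant, and would carry an
operator solution. So $J^t=1$ in $\Gamma$ for some non-zero $t\in\Z_q$.

Write $J^t$ as a product of conjugates of relators and their inverses.
The coordinate in $\Phi$ gives an identity
$$\prod_j g_jr_j^{\varepsilon_j}g_j^{-1}=1,$$
where $\varepsilon_j=\pm1$ and $r_j$ is a relator with its power of $J$
removed. The other coordinate shows that the sum of $\varepsilon_jb_i$,
over the $r_j$ that come from an equation $i$, equals $-t$.

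Place the letters of this word along the equator. In the northern
hemisphere, join the letters of each $r_j^{\varepsilon_j}$ to a new
point, and join the letters of $g_j$ to their partners in $g_j^{-1}$ by
nested arches. In the southern hemisphere, join the pairs of letters
that cancel in a free reduction. All this can be done without crossings.
Direct the curves southward at positive letters and northward at inverse
letters.

Regard the point of a commutator as a crossing of two curves. The point
of $x^{\pm q}$ becomes a vertex with multiplier $0$ and any equation
containing $x$. The point of an equation becomes a vertex with that
equation and multiplier $\varepsilon_j$. After discarding closed curves,
we have a drawing of phase $-t$. \hfill $\square$

\medskip
Suppose that $Ax=b$ has no operator solution. Among the drawings of
non-zero phase, fix one with the fewest vertices and, subject to that,
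the fewest crossings. A {\em loop} is a strand with both ends at one
vertex. Deleting a loop preserves (D1), (D2), and the phase, so we
assume that there are none. No strand crosses itself, since otherwise we
could shortcut it. The remaining lemmas concern this drawing.

\begin{lemma}\label{l:full}
For every vertex $v$, each variable of $R(v)$ labels an end at $v$.
\end{lemma}

\noindent
{\bf Proof:} The non-zero entries of $A$ are units, so by (D2) it is
enough to show that $c(v)\neq0$. Suppose $c(v)=0$. Let $s$ be a strand
joining $v$ to another vertex $v'$, and let $x$ be its label. Detach all
other ends labeled $x$ from $v$. Extend them around $v$ to $s$, and then
alongside $s$ to $v'$. Finally delete $s$.

The extensions cross only strands whose labels are adjacent to $x$. The
net number of ends labeled $x$ leaving $v'$ does not change modulo $q$.
Repeating this for each label makes $v$ isolated. Deleting $v$ then
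gives a drawing with the same phase and fewer vertices, a contradiction.
\hfill $\square$

\medskip
A {\em cell} is a closed disc $\Delta$, with no vertex in its interior,
whose boundary is made of subarcs of strands. These subarcs are its {\em
sides}. Consecutive sides meet at a {\em corner}, which is either a
vertex or a crossing at which $\Delta$ occupies one of the four
quadrants. We need three kinds of cells:
\begin{itemize}
\item a {\em band} has two corners, both vertices;
\item a {\em horn} has two corners, a vertex and a crossing;
\item a {\em triangle} has three corners, a vertex and two crossings.
The two sides at the vertex are its {\em legs}, and the third is its
{\em base}.
\end{itemize}
An {\em arc} of $\Delta$ is the closure of a component of the
intersection of a strand with the interior of $\Delta$. Each endpoint of
an arc is a vertex or an interior point of a side.

\begin{lemma}\label{l:lens}
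No arc of a cell has both endpoints in the interior of the same side.
Moreover, there is no horn.
\end{lemma}

\noindent
{\bf Proof:} Such an arc, together with part of the side, would bound a
closed disc without vertices. Enlarge this disc slightly, so that two of
the curves in it cross at least twice. Identify it with a round disc and
replace all curves in it by chords, perturbed to avoid triple points.
Two chords cross only if their endpoints alternate, and then the
original curves crossed too. So (D1) is preserved and the number of
crossings drops, a contradiction.

Suppose that there is a horn with vertex $v$. An arc starting in the
interior of one side must end on the other side or at $v$. In both cases
its label is adjacent to the labels of both sides. We may therefore let
the two boundary strands exchange their routes between $v$ and the
crossing corner. This removes that crossing and leaves the number of
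other crossings unchanged, again a contradiction. \hfill $\square$

\medskip
The next two lemmas produce pieces. A {\em ribbon} is a sequence of
strands $s_1,\ldots,s_j$, $j\geq1$, with the same two end vertices, such
that consecutive strands bound a band in which no arc ends at a vertex.
By Lemma \ref{l:lens}, a strand that crosses one member of a ribbon
crosses all its members.

\begin{lemma}\label{l:ribbon}
The labels of a ribbon at $v$ lie in one piece of $R(v)$.
\end{lemma}

\noindent
{\bf Proof:} Let $v'$ be the other end vertex. If $i(v')\neq i(v)$,
choose $z\in R(v')\setminus R(v)$. All labels of the ribbon lie in
$R(v')$, so they are adjacent to $z$.

Now let $i(v')=i(v)$. If a strand with label $z\notin R(v)$ crosses
$s_1$, then it crosses the whole ribbon, and we are done by (D1).
Otherwise, contract $s_1$ to a single vertex with equation $i(v)$ and
multiplier $c(v)+c(v')$. Each crossing on $s_1$ becomes one entering end
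and one leaving end with the same label, which lies in $R(v)$. The
result is a drawing with the same phase and fewer vertices, a
contradiction. \hfill $\square$

\medskip
A single strand is a ribbon. By Lemmas \ref{l:full} and \ref{l:ribbon},
every variable of $R(v)$ therefore lies in a piece. In particular, every
vertex has at least $12$ ends.

\begin{lemma}\label{l:triangle}
Let $\Delta$ be a triangle with vertex $v$, in which every arc starting
at $v$ ends on the base. Then some strand with label outside $R(v)$
crosses both legs and all these arcs.
\end{lemma}

\noindent
{\bf Proof:} A {\em transversal} is the base, or an arc joining the
interiors of the two legs. Every transversal meets all the arcs that
start at $v$. So it is enough to rule out the case in which all
transversals have labels in $R(v)$.

In that case, remove every transversal, cutting its strand just outside
the two legs. Lead both loose ends to $v$, running parallel to the legs
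outside $\Delta$. Along each leg, nest the new curves so that those
coming from farther away run closer to the leg. Then they do not cross
one another. Each transversal adds one entering and one leaving end at
$v$ with the same label, so (D2) still holds.

Consider a new crossing on a curve that replaces a transversal $Y$. It
corresponds to an arc $\alpha$, not a transversal, that starts on a leg
between $v$ and $Y$. By Lemma \ref{l:lens}, $\alpha$ does not return to
that leg, and by hypothesis it does not end at $v$. Hence it ends on the
base, and so it meets $Y$. Thus the labels of $\alpha$ and $Y$ are
adjacent, and (D1) holds.

Each such pair $(Y,\alpha)$ gives one new crossing and accounts for at
least one removed crossing. The crossings of the transversals with the
legs are removed as well. So the number of crossings drops, a
contradiction. \hfill $\square$

\section{Proof of Theorem \ref{thm:2}}
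Let $N$ be the number of vertices of our minimal drawing. We will cover
all the sets $R(v)$ using fewer than $12N$ pieces in total. To do so, we
extract a plane graph $D$ from the drawing.

Order the vertices arbitrarily. At each vertex, list the ends in
clockwise order, starting anywhere. Initially $D$ is the set of
vertices. Process the vertices in order, and the ends at each vertex in
the order of its list. If the strand of the current end already lies in
$D$, do nothing. Otherwise follow that strand until it first meets $D$
again, and add the traversed curve to $D$. We call this curve a {\em
segment}.

A segment is {\em complete} if it is a whole strand, and {\em stopped}
otherwise. The last point of a stopped segment is its {\em tip}. By
induction, a tip is a crossing in the interior of an earlier segment of
another strand. (This includes the case in which we meet the segment
drawn from the opposite end of the same strand, because we meet it at
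its tip.) Apart from vertices, two segments can meet only at the tip of
the later one. Each end lies on one segment, and we call the end
complete or stopped accordingly.

Each tip creates two corners of faces of $D$. For a face $f$, let $a(f)$
be the number of its corners at vertices, $t(f)$ the number of its
corners at tips, and $\chi(f)$ its Euler characteristic. Thus
$\chi(f)=1$ if $f$ is an open disc, and $\chi(f)\leq0$ otherwise. Define
$$w(f):=2a(f)+t(f)-4\chi(f).$$
A face is {\em flat} if its closure is a band or a triangle whose
corners are the corners of the face. A flat face has $w(f)=0$.

\begin{lemma}\label{l:euler}
At most $8N-16$ corners at vertices belong to faces that are not flat.
\end{lemma}

\noindent
{\bf Proof:} Let $S$ be the number of segments. Adding a segment lowers
the Euler characteristic of $D$ by one, so $\sum_f\chi(f)=2-N+S$. A
complete segment accounts for two corners at vertices. A stopped segment
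accounts for one corner at a vertex and two at its tip. Hence
$\sum_f(2a(f)+t(f))=4S$, and
\begin{equation}\label{eq:sum}
\sum_fw(f)=4N-8.
\end{equation}
It suffices to show that $a(f)\leq2w(f)$ for every face that is not
flat. This is clear if $f$ is not a disc. If $f$ is a disc and
$w(f)\geq1$, then $a(f)\leq\lfloor(w(f)+4)/2\rfloor\leq2w(f)$. We finish
by showing that a disc face with $w(f)\leq0$ is flat.

Let $\sigma$ be the latest segment along the boundary of $f$. A corner
of $f$ in the interior of $\sigma$ would be the tip of a later boundary
segment. So the boundary follows all of $\sigma$, and $a(f)\geq1$. This
leaves four cases for $(a(f),t(f))$. Note that the two ends at any
vertex corner belong to different strands, since there are no loops and
no vertices with just one end.

The case $(1,0)$ would give a loop, and the case $(1,1)$ would give a
horn. In the case $(2,0)$, the boundary consists of two different
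complete segments, and we have a band. In the case $(1,2)$, the segment
$\sigma$ is one of the two sides at the vertex, and its tip lies on the
third side. The other side at the vertex is on a third strand, so it
does not pass through this tip. Hence the boundary is a simple closed
curve, and we have a triangle. The lemma follows from \eqref{eq:sum}.
\hfill $\square$

\medskip
Cut the list of ends at each vertex between any two consecutive ends
whose common corner belongs to a face that is not flat. The resulting
intervals are {\em blocks}. By Lemma \ref{l:euler}, there are at most
$9N-16$ blocks. A block is {\em double} if it consists of a run of
stopped ends, a run of complete ends, and another run of stopped ends,
all non-empty.

\begin{lemma}\label{l:block}
The labels of a block at $v$ are covered by two pieces of $R(v)$ if the
block is double, and by one piece otherwise. The complete strands of a
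double block join $v$ to an earlier vertex.
\end{lemma}

\noindent
{\bf Proof:} Let $e,e'$ be neighbors in the block. If the face between
them is a band, both are complete. Suppose that it is a triangle, with
base on the segment $\sigma$. We claim:
\begin{itemize}
\item[(i)] if $e$ is complete, then the base meets its leg at the tip of
$\sigma$;
\item[(ii)] if $e$ is stopped, then the base meets its leg at the tip of
the segment of $e$.
\end{itemize}
Statement (i) holds because a complete segment has no tip. For (ii), we
must show that $\sigma$ is earlier than the segment of $e$. The proof of
Lemma \ref{l:euler} shows that the latest of the three segments carries
a leg. If it is the segment of $e$, we are done. If it is the segment of
$e'$, then it was drawn immediately after that of $e$, and again
$\sigma$ is earlier than both.

By (i), the face between two complete neighbors is a band. So a run of
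complete ends gives a ribbon. Now take a maximal run of stopped ends in
the block. By (ii), their tips lie on one segment $\sigma$, and the
triangles of the block next to these ends have consecutive subarcs of
$\sigma$ as bases. Since $\sigma$ has only one tip, (i) shows that the
run cannot have complete neighbors on both sides. Therefore the block
consists of stopped ends, then complete ends, then stopped ends, where
some of these runs may be empty.

If the block has a single end, or only complete ends, apply Lemma
\ref{l:ribbon}. Otherwise, take a maximal run of stopped ends together
with its complete neighbor, if it has one. The union of the triangular
faces between these ends is a triangle that satisfies the hypothesis of
Lemma \ref{l:triangle}. So one strand with label outside $R(v)$ crosses
the strands of all these ends. If there is a complete neighbor, this
strand also crosses the rest of its ribbon. Thus one piece covers the
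labels of the stopped run and of the complete run. A second piece is
needed only for a double block.

Finally, let $e$ be a complete end with a stopped neighbor $e'$ in the
block. By (i) and (ii), the segment of the base between them was drawn
after the segment of $e$ and before that of $e'$. These two segments
were therefore not drawn consecutively, so the segment of $e$ was not
drawn from $v$. It was drawn from its other vertex, which precedes $v$.
\hfill $\square$

\begin{lemma}\label{l:double}
There are fewer than $3N$ double blocks.
\end{lemma}

\noindent
{\bf Proof:} Call two complete segments equivalent if they are linked by
a sequence of faces of $D$ that are bands. The complete run of a double
block lies between two triangles, so it is an entire equivalence class.
By Lemma \ref{l:block}, a class occurs in at most one double block,
namely at the later of its two vertices. It remains to count the classes.

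Suppose that two complete segments between $v$ and $v'$ bound a disc
$\Delta$ with no vertex in its interior. Every segment entering the
interior of $\Delta$ starts at $v$ or $v'$ and stays in $\Delta$. If
some of them are stopped, take the earliest. Its tip lies on a complete
segment between $v$ and $v'$, and the two enclose a horn inside
$\Delta$. This contradicts Lemma \ref{l:lens}. So all segments in
$\Delta$ are complete, and the two boundary segments are equivalent.

Choose one segment from each class. They form a loopless plane
multigraph on $N\geq2$ vertices in which no two edges bound a disc
without interior vertices. By Euler's formula, it has at most $3N-6$
edges if $N\geq3$, and at most one edge if $N=2$. \hfill $\square$

\medskip\noindent
{\bf Proof of Theorem \ref{thm:2}:} Suppose that $Ax=b$ has no operator
solution. By Lemma \ref{l:vk}, there is a minimal drawing as above, with
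$N\geq1$ vertices. By Lemma \ref{l:full}, the labels of the blocks at a
vertex $v$ exhaust $R(v)$. Lemmas \ref{l:euler}, \ref{l:block}, and
\ref{l:double} cover all blocks using fewer than
$$(9N-16)+3N<12N$$
pieces in total. Hence some $R(v)$ is a union of at most $11$ of its
pieces, contrary to the hypothesis. \hfill $\square$

\end{document}
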